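\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsthm}
\usepackage[fleqn]{amsmath}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\II}{\mathbf{I}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{Sharp Pl\"unnecke-type Estimates for Product Sets in Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the optimal exponents in Tao's non-Abelian version of Pl\"unnecke's inequality. If $|BB|\leq\alpha|B|$ and $|BbB|\leq\beta|B|$ for all $b\in B$, then $|B^3|\leq\alpha^3\beta|B|$ and $|B^h|\leq\alpha^{2h-5}\beta^{h-2}|B|$ for $h\geq4$. For $\beta\geq\alpha\geq 4$, examples in wreath products attain these bounds up to a constant depending only on $h$. For $\beta<\alpha$ we find the optimal bound when $h=3$, and find it to within a factor $\beta^6$ for larger $h$. We also improve Petridis's estimate for products of two different sets.
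\end{abstract}

\section{Introduction}

All sets whose products we consider are finite and non-empty. In an Abelian group the size of $B+B$ controls the size of every higher sumset, by a theorem of Pl\"unnecke \cite{Plunnecke}.

\begin{theorem}[Pl\"unnecke]\label{Plunnecke}
Let $B$ be a set in an Abelian group with $|B+B|\leq\alpha|B|$. Then $|hB|\leq\alpha^h|B|$ for all $h\geq1$.
\end{theorem}

Nothing of the kind holds in a general group. If $B$ consists of a subgroup $H$ and one further element $x$, then $|BB|\leq3|B|$, but $B^3$ contains $HxH$, which can have $|H|^2$ elements. Tao \cite{Tao2008} showed that large sets of the form $BbB$ are the only obstruction.

\begin{theorem}[Tao]\label{Tao}
There is an absolute constant $c$ with the following property. If $B$ is a set in a group, $|BB|\leq\alpha|B|$ and $|BbB|\leq\alpha|B|$ for all $b\in B$, then $|B^h|\leq\alpha^{ch}|B|$ for all $h$.
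\end{theorem}

Ruzsa \cite{Ruzsa2010} asked for an explicit constant. Petridis \cite{Petridis} obtained $c=9$, and separated the roles of the two hypotheses.

\begin{theorem}[Petridis]\label{Petridis}
Let $B$ be a set in a group such that
\begin{equation}\label{hyp}
|BB|\leq\alpha|B|\qquad\text{and}\qquad|BbB|\leq\beta|B|\quad\text{for all }b\in B.
\end{equation}
Then $|B^h|\leq\alpha^{8h-17}\beta^{h-2}|B|$ for all $h\geq3$.
\end{theorem}

He also treated two different sets. If
\begin{equation}\label{hyp2}
|AB|\leq\alpha|A|,\qquad|AbB|\leq\beta|A|\ \text{ for all }b\in B,\qquad|A|\leq\gamma|B|,
\end{equation}
then some non-empty $S\subseteq A$ satisfies
\begin{equation}\label{Petridis two}
|SB^h|\leq\alpha^{8h-9}\beta^{h-1}\gamma^{4h-5}|S|\qquad\text{for all }h\geq2.
\end{equation}
Espuny D\'iaz \cite{Espuny} later proved inequalities of both kinds without Petridis's method. We know of no earlier improvement of the exponents above.

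In Sections \ref{sec:triple} and \ref{sec:higher} we prove our main result.

\begin{theorem}\label{Main}
Let $B$ be a set in a group satisfying \eqref{hyp}. Then
$$|B^3|\leq\alpha\beta\min(\alpha,\beta)^2\,|B|$$
and, for all $h\geq4$,
$$|B^h|\leq\alpha^{2h-5}\beta^{h-2}|B|.$$
\end{theorem}

In Section \ref{sec:lower} we construct sets that grow this fast.

\begin{theorem}\label{Lower}
Let $\alpha,\beta\geq4$ and $h\geq3$, and put $\mu=\min(\alpha,\beta)$. There is a set $B$ in a group which satisfies \eqref{hyp} and has
$$|B^h|\geq8^{-3h}|B|\cdot\begin{cases}\alpha\beta\mu^2&\text{if }h=3,\\ \alpha^{h-3}(\beta\mu)^{h-2}&\text{if }h\geq4.\end{cases}$$
\end{theorem}

Up to a constant depending on $h$, Theorem \ref{Main} is therefore best possible for $h=3$ and all $\alpha,\beta\geq4$, and for every $h$ when $\beta\geq\alpha\geq4$. The range $\beta\geq\alpha$ covers all sets that contain the identity, since $BB$ is then one of the sets $BbB$. It also covers Tao's setting $\beta=\alpha$, where the optimal bounds are
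$$|B^3|\leq\alpha^4|B|\qquad\text{and}\qquad|B^h|\leq\alpha^{3h-7}|B|\quad(h\geq4).$$
So the least admissible constant in Theorem \ref{Tao} is $c=3$. Moreover, for every $h\geq3$ the Abelian exponent $h$ is too small in general groups.

In Section \ref{sec:small} we consider the remaining range $\beta<\alpha$. Here each additional factor of $B$ costs $\alpha\beta^2$ rather than $\alpha^2\beta$.

\begin{theorem}\label{Small}
Let $B$ be a set in a group satisfying \eqref{hyp}. Then $|B^h|\leq\alpha^{h-2}\beta^{2h-3}|B|$ for all $h\geq3$, and
$$|B^h|\leq\alpha^{h-3}\beta^{2h+2}|B|\qquad\text{for all }h\geq4.$$
\end{theorem}

In this range the lower bound of Theorem \ref{Lower} has order $\alpha^{h-3}\beta^{2h-4}$. For $h\geq4$ and $\beta<\alpha$ a gap of at most $\beta^6$ thus remains, and we have not been able to close it.

In Section \ref{sec:two} we improve \eqref{Petridis two}, without passing to a subset of $A$.

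\begin{theorem}\label{Two}
Let $A$ and $B$ be sets in a group satisfying \eqref{hyp2}. Then for all $h\geq2$
$$|AB^h|\leq\alpha^{2h-1}\beta^{h-1}\gamma^{h-1}|A|.$$
\end{theorem}

The factor in \eqref{Petridis two} is larger than this one by $(\alpha^2\gamma)^{3h-4}$. Note that $\alpha\gamma\geq1$, because $|B|\leq|AB|\leq\alpha\gamma|B|$.

As in \cite{Tao2008,Petridis}, the upper bounds combine a covering argument with Ruzsa's triangle inequality. Ruzsa's covering lemma introduces a factor $A^{-1}A$, and removing that factor accounts for most of the loss in Theorem \ref{Petridis}. We replace the lemma by a resampling argument for random variables, in which no such factor appears.

\section{Triple Products with a Random Factor}\label{sec:triple}

All random variables take finitely many values. We write $\HH$ for Shannon entropy and $\II$ for mutual information. We use only their basic properties: the chain rule, subadditivity, data processing, the identity $\HH(Z)=\HH(Z|W)+\II(Z;W)$, and the fact that a variable with values in $C$ has entropy at most $\log|C|$, with equality if it is uniform. A variable is \emph{fresh on $C$} if it is uniform on $C$ and independent of everything defined before it.

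Given sets $C_1,\dots,C_h$, fix one representation of each element of $C_1\cdots C_h$ and then pick an element uniformly at random. This gives variables $Y_i\in C_i$ with
$$\HH(Y_1\cdots Y_h)=\log|C_1\cdots C_h|.$$
The device is standard; see for instance \cite{MMT,NNZ}. The $Y_i$ may be highly dependent, so our estimates must allow an arbitrary joint distribution.

The first tool is an iterated entropic triangle inequality. For $k=1$ and Abelian groups it appears in the work of Green, Manners and Tao \cite[Lemma 1.1]{GMT}.

\begin{lemma}\label{Chain}
Let $Z_0,\dots,Z_k$ be random elements of a group. Let $U_1,\dots,U_k$ be random elements independent of each other and of $(Z_0,\dots,Z_k)$. Then
$$\HH(Z_0\cdots Z_k)+\sum_{i=1}^k\HH(U_i)\leq\HH(Z_0U_1)+\sum_{i=1}^{k-1}\HH(U_i^{-1}Z_iU_{i+1})+\HH(U_k^{-1}Z_k).$$
\end{lemma}

\begin{proof}
Let $T$ be the tuple of the $k+1$ variables on the right, and let $\Pi=Z_0\cdots Z_k$. The product of the entries of $T$ is $\Pi$. Once $Z_0,\dots,Z_k$ are known, $T$ and $(U_1,\dots,U_k)$ determine each other. Hence
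$$\HH(T)=\HH(\Pi)+\HH(T|\Pi)\geq\HH(\Pi)+\HH(T|Z_0,\dots,Z_k)=\HH(\Pi)+\sum_{i=1}^k\HH(U_i).$$
By subadditivity, $\HH(T)$ is at most the right side of the claimed inequality.
\end{proof}

Taking $k=1$, $Z_0Z_1$ uniform on a product set $CD$, and $U_1$ uniform on $X^{-1}$ recovers Ruzsa's triangle inequality for sets:
\begin{equation}\label{triangle}
|X|\,|CD|\leq|CX^{-1}|\,|XD|.
\end{equation}

The second tool is the use of conditionally independent trials, which is familiar from \cite{Tao2010}. A related recombination of couplings is used by Nair, Namayandeh and Zhu \cite{NNZ}.

\begin{lemma}\label{Resample}
Let $R$ be a random variable, let $T$ be a function of $R$, and let $f$ and $\phi$ be functions on the range of $T$. There is a random variable $T'$ with the same distribution as $T$ such that
$$f(T')=f(T)\qquad\text{and}\qquad\II(\phi(T');R)=\II(\phi(T);f(T)).$$
\end{lemma}

\begin{proof}
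Put $F=f(T)$. Given $R$, choose $T'$ according to the conditional distribution of $T$ given the value of $F$. Then $(T',F)$ has the same distribution as $(T,F)$, so $f(T')=F$. Since $F$ is a function of $R$, and $T'$ is conditionally independent of $R$ given $F$, we have $\II(\phi(T');R)=\II(\phi(T');F)=\II(\phi(T);F)$.
\end{proof}

We can now show that a triple product is small as soon as one of its outer factors is random.

\begin{proposition}\label{Random}
Let $A$ and $B$ be sets in a group with $|AB|\leq\alpha|A|$ and $|AbB|\leq\beta|A|$ for all $b\in B$. Let $Y$ and $Z$ be random elements of $B$, and let $U$ be uniform on $A$ and independent of $(Y,Z)$. Then
$$\HH(UYZ)\leq\log(\alpha\beta|A|).$$
\end{proposition}

\begin{proof}
Apply Lemma \ref{Resample} with $R=(U,Y,Z)$, $T=(U,Y)$, $f(T)=UY$ and $\phi(T)=Y$. We obtain $U'\in A$ and $Y'\in B$ with $U'Y'=UY$ and
$$\II(Y';R)=\II(Y;UY)=\HH(UY)-\HH(U)\leq\log|AB|-\log|A|\leq\log\alpha.$$
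On the event $Y'=b$ the product $UYZ=U'bZ$ lies in $AbB$. Therefore
$$\HH(UYZ)\leq\HH(UYZ|Y')+\II(Y';R)\leq\log(\beta|A|)+\log\alpha.\qedhere$$
\end{proof}

\section{Higher Products: Tao's Theorem}\label{sec:higher}

In this section and in Section \ref{sec:small}, $B$ is a fixed set satisfying \eqref{hyp}. We measure random variables against $B$ by writing
$$\rho(Z)=e^{\HH(Z)}/|B|.$$
Thus $\rho(Z)\leq|C|/|B|$ if $Z$ takes values in $C$. When each $U_i$ is uniform on a set of size $|B|$, Lemma \ref{Chain} reads
\begin{equation}\label{chain rho}
\rho(Z_0\cdots Z_k)\leq\rho(Z_0U_1)\,\rho(U_1^{-1}Z_1U_2)\cdots\rho(U_k^{-1}Z_k).
\end{equation}
The set $B^{-1}$ also satisfies \eqref{hyp}. Proposition \ref{Random}, applied to the pairs $(B,B)$ and $(B^{-1},B^{-1})$, therefore gives
\begin{equation}\label{random rho}
\rho(UYZ)\leq\alpha\beta\qquad\text{and}\qquad\rho(ZYU)\leq\alpha\beta
\end{equation}
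whenever $Y,Z\in B$ and $U$ is uniform on $B$ and independent of $(Y,Z)$.

It is standard to bound $|B^h|$ by splitting a long product into triple products joined by short ones \cite{Ruzsa2010,Tao2008}. We do the same, but arrange that every triple product has a random outer factor. Then \eqref{random rho} can be used in place of the larger bound on $|B^3|$.

\begin{proof}[Proof of Theorem \ref{Main}]
Choose $Y_1,\dots,Y_h\in B$ with $Y_1\cdots Y_h$ uniform on $B^h$.

Suppose first that $h=3$. Fix $b\in B$ and apply \eqref{triangle} with $C=B$ and $D=B^{-1}$. The choice $X=B^{-1}$ gives $|B|\,|BB^{-1}|\leq|BB|^2$, and the choice $X=(bB)^{-1}$ gives $|B|\,|BB^{-1}|\leq|BbB|^2$. So $|BB^{-1}|\leq\min(\alpha,\beta)^2|B|$. With $U$ fresh on $B$, \eqref{chain rho} and \eqref{random rho} give
$$\frac{|B^3|}{|B|}=\rho(Y_1Y_2Y_3)\leq\rho(Y_1U^{-1})\,\rho(UY_2Y_3)\leq\min(\alpha,\beta)^2\alpha\beta.$$

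Now let $h\geq4$, and let $U_1,V_1,\dots,U_{h-3},V_{h-3}$ be fresh on $B$. We apply \eqref{chain rho} to the sequence $Y_1Y_2,\,1,\,Y_3,\,1,\dots,1,\,Y_{h-1}Y_h$, inserting $U_1,V_1^{-1},\dots,U_{h-3},V_{h-3}^{-1}$ in this order. The result is
$$\frac{|B^h|}{|B|}\leq\rho(Y_1Y_2U_1)\cdot\prod_{i=1}^{h-4}\rho(V_iY_{i+2}U_{i+1})\cdot\rho(V_{h-3}Y_{h-1}Y_h)\cdot\prod_{i=1}^{h-3}\rho(U_i^{-1}V_i^{-1}).$$
Each of the $h-2$ triple products contributes at most $\alpha\beta$, by \eqref{random rho}. Each $U_i^{-1}V_i^{-1}$ lies in $(BB)^{-1}$ and contributes at most $\alpha$. The total is $(\alpha\beta)^{h-2}\alpha^{h-3}=\alpha^{2h-5}\beta^{h-2}$.
\end{proof}

\section{Lower Bounds: Proof of Theorem \ref{Lower}}\label{sec:lower}

Our examples have two parts. A large part determines $|B|$. A much smaller part is responsible for the growth of $B^h$, but its products with itself are negligible in \eqref{hyp}. To make the second part small we use three coordinate axes, an idea from Ruzsa's Abelian example of a set with small doubling and large tripling (see \cite{Ruzsa2009}).

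We first reduce the problem to one about permutations. A \emph{configuration} consists of a set $\Omega$, finite subsets $P,W\subseteq\Omega$, and permutations $x,y$ of $\Omega$. For integers $r,s\geq0$, it has \emph{type $(r,s)$} if
\begin{align}
&|xP\setminus P|,\quad|xW\setminus P|,\quad|W\setminus yP|\ \leq\ r,\label{type r}\\
&|x\tau P\setminus P|,\quad|x\tau W\setminus P|,\quad|W\setminus y\tau P|\ \leq\ s\qquad\text{for }\tau\in\{x,y\}.\label{type s}
\end{align}
Its \emph{$h$-gain} is $|W\cup yW\cup\dots\cup y^{h-1}W|-|P|$. Types and gains add when we take disjoint unions of configurations.

\begin{proposition}\label{Realise}
Let $h\geq3$, and suppose that there is a configuration of type $(r,s)$ with $h$-gain $g$. Then there is a set $B$ in a group which satisfies \eqref{hyp} with $\alpha=2^{r+2}$ and $\beta=2^{s+2}$, and has $|B^h|\geq2^{g-1}|B|$.
\end{proposition}

\begin{proof}
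Let $G$ be the wreath product consisting of the pairs $(v,\sigma)$, where $v$ is a finite subset of $\Omega$ and $\sigma$ is a permutation of $\Omega$. Multiplication is given by $(v,\sigma)(v',\sigma')=(v\triangle\sigma v',\sigma\sigma')$. For finite $S\subseteq\Omega$ put
$$[S,\sigma]=\{(v,\sigma):v\subseteq S\}.$$
This set has $2^{|S|}$ elements. We have $[S,\sigma][S',\sigma']=[S\cup\sigma S',\sigma\sigma']$, and for every $u=(v,\tau)\in G$ the set $[S,\sigma]\,u\,[S',\sigma']$ has $2^{|S\cup\sigma\tau S'|}$ elements.

Take $X=[P,x]$ and $L=[W,y]$. By \eqref{type r}, each of $XX$, $XL$ and $LX$ has at most $2^r|X|$ elements. By \eqref{type s}, for $u\in X\cup L$ each of $XuX$, $XuL$ and $LuX$ has at most $2^s|X|$ elements. Also $|L^h|=2^g|X|$.

Let $q\geq3|L|^2$ be an integer, let $M=(\ZZ/q\ZZ)^3$, and let $N\subseteq M$ be the union of the three coordinate axes. Then $|N|\leq3q$, $|N+N|\leq3q^2$ and $hN=M$. In $G\times M$ define
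$$B=(X\times M)\cup(L\times N).$$
Then $q^3|X|\leq|B|\leq2q^3|X|$. For $b=(u,z)\in B$ we have
$$BbB\subseteq\big((XuX\cup XuL\cup LuX)\times M\big)\cup\big(LuL\times(z+N+N)\big),$$
and so
$$|BbB|\leq3\cdot2^sq^3|X|+3q^2|L|^2\leq2^{s+2}q^3|X|\leq2^{s+2}|B|.$$
The same calculation without $b$ gives $|BB|\leq2^{r+2}|B|$. Finally $B^h\supseteq L^h\times M$, so $|B^h|\geq2^gq^3|X|\geq2^{g-1}|B|$.
\end{proof}

The main configuration is made of intervals of integers, moved by a translation and a reflection.

\begin{lemma}\label{Intervals}
Let $r,s\geq0$ and $h\geq3$ be integers, and put $m=\min(r,s)$. There is a configuration of type $(r,s)$ with $h$-gain $(h-3)r+(h-2)(s+m)$.
\end{lemma}

\begin{proof}
Let $\Omega=\ZZ$ and $n=3r+4s$. Write $P_t=[t,n+t)$ and take
$$P=P_0,\qquad x(i)=n+r-1-i,\qquad y(i)=i+r+s.$$
Then $x$ is an involution, $xP_t=P_{r-t}$ and $yP_t=P_{t+r+s}$. Let $W=J\cup F$, where
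$$J=[2r+s+m,\ n-m),\qquad F=[-h(r+s),\ -h(r+s)+m).$$
For $0\leq t\leq2r+s$ we have $J\subseteq P_t$. For $t=-s$ and $t=2r+2s$ we have $|J\setminus P_t|\leq s-m$. Since $|F|=m$, it follows that
\begin{equation}\label{W}
|W\setminus P_t|\leq m\quad(0\leq t\leq2r+s),\qquad|W\setminus P_t|\leq s\quad(t=-s,\ 2r+2s).
\end{equation}
The three quantities in \eqref{type r} are
$$|P_r\setminus P_0|,\quad|W\setminus P_r|,\quad|W\setminus P_{r+s}|.$$
Those in \eqref{type s}, first for $\tau=x$ and then for $\tau=y$, are
$$0,\quad|W\setminus P_0|,\quad|W\setminus P_{2r+s}|,\qquad|P_{-s}\setminus P_0|,\quad|W\setminus P_{-s}|,\quad|W\setminus P_{2r+2s}|.$$
By \eqref{W} the configuration has type $(r,s)$.

We have $|J|=n-2r-s-2m\geq r+s$. Hence the sets $y^iJ$ with $0\leq i<h$ fill an interval of $|J|+(h-1)(r+s)$ non-negative integers. The sets $y^iF$ with $0\leq i<h$ are disjoint and consist of negative integers. The $h$-gain is therefore
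$$|J|+(h-1)(r+s)+hm-n=(h-3)r+(h-2)(s+m).\qedhere$$
\end{proof}

For triple products, periodic configurations do better.

\begin{lemma}\label{Periodic}
Let $r,s\geq0$ be integers, and put $m=\min(r,s)$. There is a configuration of type $(r,s)$ with $3$-gain $r+s+2m$.
\end{lemma}

\begin{proof}
Write $\ZZ_k=\ZZ/k\ZZ$, let $\ZZ_k'$ be a second copy of it, and let $\sigma$ add $1$ in each copy. Consider the following configurations.
\begin{center}
\begin{tabular}{ccccccc}
$\Omega$&$x$&$y$&$P$&$W$&type&$3$-gain\\ \hline
$\ZZ_3\sqcup\ZZ_3'$&$\sigma$&$\sigma$&$\{1,2\}$&$\{0,0'\}$&$(1,1)$&$4$\\
$\ZZ_2$&$\sigma$&$\sigma$&$\{0\}$&$\{0\}$&$(1,0)$&$1$\\
$\ZZ_3$&identity&$\sigma$&$\{0,1\}$&$\{1\}$&$(0,1)$&$1$
\end{tabular}
\end{center}
In the first row, the sets in \eqref{type r} are $\{0\},\{1'\},\{0'\}$ and those in \eqref{type s} are $\{0\},\{2'\},\{0'\}$. In the other two rows $|\Omega|=|P|+1$, so all the sets concerned have at most one element. In the second row \eqref{type s} holds with $s=0$, because $\sigma^2$ is the identity and $W=P$. In the third row \eqref{type r} holds with $r=0$, because $W\subseteq P\cap yP$. In every row $W\cup yW\cup y^2W=\Omega$, which gives the gains.

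Now take the disjoint union of $m$ copies of the first configuration, $r-m$ copies of the second and $s-m$ copies of the third.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Lower}]
Choose integers $r,s\geq0$ with $2^{r+2}\leq\alpha<2^{r+3}$ and $2^{s+2}\leq\beta<2^{s+3}$. Then $2^r>\alpha/8$, $2^s>\beta/8$ and $2^{\min(r,s)}>\mu/8$. Apply Proposition \ref{Realise} to the configuration of Lemma \ref{Periodic} if $h=3$, and to that of Lemma \ref{Intervals} if $h\geq4$. The resulting constants are $\frac12 8^{-4}$ and $\frac12 8^{-(3h-7)}$ respectively, and each exceeds $8^{-3h}$.
\end{proof}

\section{Higher Products: The Case of Small $\beta$}\label{sec:small}

We return to the notation of Section \ref{sec:higher}. In Proposition \ref{Random} it cost a factor $\alpha$ to make the middle variable constant. If that variable is followed by a constant and then by a random factor, the cost is only $\beta$. This allows us to work through a product from right to left.

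\begin{proposition}\label{Recursion}
Let $k\geq1$ and $w\in B$. Let $S$ be a random element of $B^k$, and let $U$ be uniform on $B$ and independent of $S$. Then
$$\rho(SwU)\leq\beta(\alpha\beta^2)^{k-1}\qquad\text{and}\qquad\rho(SU^{-1})\leq\beta^2(\alpha\beta^2)^{k-1}.$$
\end{proposition}

\begin{proof}
We prove the first inequality by induction on $k$. For $k=1$ it holds because $SwU\in BwB$.

For $k>1$ write $S=S_0Y$, where $S_0\in B^{k-1}$ and $Y\in B$ are functions of $S$. Apply Lemma \ref{Resample} with $R=(S,U)$, $T=(Y,U)$, $f(T)=YwU$ and $\phi(T)=Y$. We obtain $Y',U'\in B$ with $Y'wU'=YwU$ and
$$\II(Y';R)=\HH(YwU)-\HH(U)\leq\log\beta.$$
Let $V_1,V_2$ be fresh on $B$, and condition on the event $Y'=b$. Under this conditioning $SwU=S_0bwU'$, and $V_1,V_2$ remain uniform and independent of each other and of $(S_0,U')$. By \eqref{chain rho} and the inductive hypothesis, the conditioned variables satisfy
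$$\rho(S_0bwU')\leq\rho(S_0bV_1)\,\rho(V_1^{-1}V_2^{-1})\,\rho(V_2wU')\leq\beta(\alpha\beta^2)^{k-2}\cdot\alpha\cdot\beta.$$
Removing the conditioning adds at most $\II(Y';R)\leq\log\beta$ to the entropy. This completes the induction.

For the second inequality let $V$ be fresh on $B$. By \eqref{chain rho},
$$\rho(SU^{-1})\leq\rho(SwV)\,\rho(V^{-1}w^{-1}U^{-1}),$$
and the last factor is at most $|BwB|/|B|\leq\beta$.
\end{proof}

To obtain the exponent $h-3$ of $\alpha$ we need a version of \eqref{random rho} with one more factor but the same power of $\alpha$.

\begin{proposition}\label{Quadruple}
Let $Y_1,Y_2,Y_3$ be random elements of $B$, and let $U$ be uniform on $B$ and independent of $(Y_1,Y_2,Y_3)$. Then $\rho(UY_1Y_2Y_3)\leq\alpha\beta^8$.
\end{proposition}

\begin{proof}
For $b,b'\in B$, inequality \eqref{triangle} with $X=B$, $C=B^{-1}b^{-1}$ and $D=b'B$ gives $|B^{-1}b^{-1}b'B|\leq|BbB|\,|Bb'B|/|B|$. Thus
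\begin{equation}\label{BdB}
|B^{-1}dB|\leq\beta^2|B|\qquad\text{for all }d\in B^{-1}B.
\end{equation}
In particular $|B^{-1}B|\leq\beta^2|B|$.

Put $\Pi=UY_1Y_2Y_3$. Let $V$ be fresh on $B$ and let $E=V^{-1}Y_2$, so that $\Pi=(UY_1V)EY_3$. Then
$$\II(\Pi;E)\leq\II((U,Y_1,Y_2,Y_3);E)=\HH(E)-\HH(V)\leq2\log\beta.$$
Apply Lemma \ref{Resample} with $R=(U,V,Y_1,Y_2,Y_3)$, $T=(U,Y_1,V)$, $f(T)=(UY_1V,Y_1)$ and $\phi(T)=V$. We obtain $U',V'\in B$ with $U'Y_1V'=UY_1V$. Since $U$, $V$ and $Y_1$ are independent,
$$\II(V';R)=\II(V;UY_1V|Y_1)=\HH(UY_1V|Y_1)-\HH(U)\leq\log\beta.$$
Both $\Pi$ and $E$ are functions of $R$, so the chain rule gives
\begin{equation}\label{information}
\II(\Pi;(E,V'))=\II(\Pi;E)+\II(\Pi;V'|E)\leq\II(\Pi;E)+\II(V';R)\leq3\log\beta.
\end{equation}

Now condition on $E=d$ and $V'=w$. Then $\Pi=SwdY_3$, where $S=U'Y_1\in B^2$. Let $U_1$ be fresh on $B$. By \eqref{chain rho}, Proposition \ref{Recursion} and \eqref{BdB}, the conditioned variables satisfy
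$$\rho(SwdY_3)\leq\rho(SwU_1)\,\rho(U_1^{-1}dY_3)\leq\alpha\beta^3\cdot\beta^2.$$
By \eqref{information}, removing the conditioning costs at most a factor $\beta^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Small}]
Choose $Y_1,\dots,Y_h\in B$ with uniform product, and let $U$ be fresh on $B$. By \eqref{chain rho}, Proposition \ref{Recursion} and \eqref{random rho},
$$\frac{|B^h|}{|B|}\leq\rho(Y_1\cdots Y_{h-2}U^{-1})\,\rho(UY_{h-1}Y_h)\leq\beta^2(\alpha\beta^2)^{h-3}\cdot\alpha\beta=\alpha^{h-2}\beta^{2h-3}.$$
For $h\geq4$ we may instead cut the product one place earlier and use Proposition \ref{Quadruple}:
$$\frac{|B^h|}{|B|}\leq\rho(Y_1\cdots Y_{h-3}U^{-1})\,\rho(UY_{h-2}Y_{h-1}Y_h)\leq\beta^2(\alpha\beta^2)^{h-4}\cdot\alpha\beta^8=\alpha^{h-3}\beta^{2h+2}.\qedhere$$
\end{proof}

When $\beta<\alpha$, the lower bound of Theorem \ref{Lower} is not always the truth. The configuration with $\Omega=\ZZ_4\sqcup\ZZ_4'$, $x=y=\sigma$, $P=\{0\}$ and $W=\{2,0'\}$ has type $(2,1)$ and $4$-gain $7$. Disjoint copies of it show that for $\alpha=\beta^2$ the ratio $|B^4|/|B|$ can have order $\alpha\beta^5$, rather than $\alpha\beta^4$.

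\section{Two Sets: Proof of Theorem \ref{Two}}\label{sec:two}

The argument follows Section \ref{sec:higher}, with the inserted variables drawn alternately from $B$ and from $A$.

\begin{proof}[Proof of Theorem \ref{Two}]
Choose $Z\in A$ and $Y_1,\dots,Y_h\in B$ with $ZY_1\cdots Y_h$ uniform on $AB^h$. For $1\leq i\leq h-1$ let $V_i$ be fresh on $B$ and $U_i$ fresh on $A$. Apply Lemma \ref{Chain} to the factorisation
$$ZY_1\cdots Y_h=(ZV_1)(V_1^{-1}U_1^{-1})(U_1Y_1V_2)(V_2^{-1}U_2^{-1})\cdots(V_{h-1}^{-1}U_{h-1}^{-1})(U_{h-1}Y_{h-1}Y_h).$$
There are $h$ brackets of length two, and each lies in $AB$ or in $(AB)^{-1}$. There are $h-1$ brackets of length three, and Proposition \ref{Random} applies to each of them. Hence
$$|AB^h|\,(|A|\,|B|)^{h-1}\leq(\alpha|A|)^h(\alpha\beta|A|)^{h-1}.$$
The theorem follows because $|A|\leq\gamma|B|$.
\end{proof}

For $\beta\geq\alpha\geq4$, the factor $\alpha^2\beta\gamma$ by which this bound grows with $h$ is optimal up to an absolute constant, even if one may pass to a subset of $A$. To see this let $h\geq4$, let $\gamma=2^t$ for a positive integer $t$, and let $y$ be translation by $t$ on $\ZZ$. In the notation of Proposition \ref{Realise} put
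$$A_1=\big[[0,2t),\mathrm{id}\big],\qquad B_1=\big[[0,t),y\big].$$
Then $|A_1B_1|=|A_1bB_1|=|A_1|=\gamma|B_1|$ for all $b\in B_1$, and $|B_1^h|=\gamma^{h-2}|A_1|$. Let $B_0$ be the set given by Theorem \ref{Lower}. The sets $A=B_0\times A_1$ and $B=B_0\times B_1$ satisfy \eqref{hyp2}, and every non-empty $S\subseteq A$ has
$$|SB^h|\geq|B^h|\geq8^{-3h}\alpha^{2h-5}\beta^{h-2}\gamma^{h-2}|S|.$$

\end{document}
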